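\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fac}{\mathsf{Fac}\,}
\newcommand{\add}{\mathsf{add}\,}
\newcommand{\md}{\mathsf{mod}\,}
\newcommand{\len}{\mathsf{len}}
\newcommand{\WW}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Long chains of torsion classes for quivers and the Coxeter transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finite maximal chains of torsion classes, or maximal green sequences, of an arbitrary acyclic quiver. We show that beyond a length depending only on the number of vertices, every length is realized by a chain containing a part which is periodic under the Coxeter transformation of a perpendicular category. This part can be removed or repeated. Consequently, the set of lengths is either uniformly bounded, or infinite and eventually periodic with bounded gaps. For a fixed number of vertices, the finiteness conjecture and the No Gap Conjecture thus reduce to finitely many linear conditions on the numbers of arrows. We also prove finiteness for all acyclic quivers with at most five vertices.
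\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $Q$ be a finite acyclic quiver. The torsion classes of $\md KQ$ form a lattice, which is closely related to the cluster algebra and the Weyl group of $Q$ \cite{IT,ST}. Its two ends are well understood. In particular, Mizuno and Thomas \cite{MT} showed that the cofinite torsion classes correspond to the bounded $c$-sortable elements, which in the non-Dynkin case are those lying below a power of the Coxeter element $c$. When $Q$ is wild, much less is known about how the two ends are connected.

A finite maximal chain of torsion classes
$$0=\mathcal T_0\subset\mathcal T_1\subset\cdots\subset\mathcal T_m=\md KQ$$
is called a \emph{maximal green sequence} of length $m$. Each of them factors the refined Donaldson--Thomas invariant of $Q$ into $m$ quantum dilogarithms; see \cite{Kel}. We denote by $\len(Q)$ the set of their lengths. The following results are known.

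\begin{thm}\cite{BDP,HI}\label{known}
\begin{itemize}
\item[(a)] If $Q$ is Dynkin or Euclidean, or has at most three vertices, then it has only finitely many maximal green sequences.
\item[(b)] If $Q$ is Dynkin or Euclidean, then $\len(Q)$ is an interval of integers.
\end{itemize}
\end{thm}

Further results in finite and tame type are given in \cite{BHIT,GM,KN,IZ1}, and the effect of multiple arrows is studied in \cite{IZ2}. Our starting point is the following pair of questions, which go back to Br\"ustle, Dupont and P\'erotin \cite{BDP}. The affirmative answers are known as the finiteness conjecture and the No Gap Conjecture (see \cite{HI}).

\begin{question}\label{que}
Let $Q$ be an acyclic quiver.
\begin{itemize}
\item[(a)] Is $\len(Q)$ finite?
\item[(b)] Is $\len(Q)$ an interval?
\end{itemize}
\end{question}

(Finiteness for acyclic quivers is mentioned in \cite[Section 4.1]{Kel} with a reference to work of Igusa and Zhou, but we know of no proof covering wild quivers in general.)

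Our first main result applies to every acyclic quiver. Its constant does not depend on the numbers of arrows.

\begin{thm}\label{main1}
For every $n$ there is an integer $C_n$ with the following property. Let $Q$ be an acyclic quiver with $n$ vertices, and let $m\in\len(Q)$ with $m>C_n$. Then there is an integer $p$ with $1\le p\le C_n$ such that
$$m-p,\ m,\ m+p,\ m+2p,\ \ldots\ \in\len(Q).$$
\end{thm}

\begin{cor}\label{main-cor}
Let $Q$ be an acyclic quiver with $n$ vertices.
\begin{itemize}
\item[(a)] Either every maximal green sequence of $Q$ has length at most $C_n$, or there are infinitely many maximal green sequences.
\item[(b)] Consecutive elements of $\len(Q)$ differ by at most $C_n$, and $\len(Q)$ is eventually periodic with period dividing $C_n!$.
\item[(c)] For fixed $n$, each of the two properties in Question \ref{que} is a Boolean combination of finitely many linear inequalities in the numbers of arrows of $Q$. In particular, it is decidable in polynomial time.
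\end{itemize}
\end{cor}

The periodicity comes from the Coxeter transformation. To explain this, we introduce \emph{folds} (Definition \ref{def fold}). A fold lies in a connected wild perpendicular category $\WW$. Up to duality, it goes out along the preinjective component of $\WW$, turns, and comes back through regular tilting modules, and both directions are periodic under the same power of the Auslander--Reiten translation of $\WW$. The turning point can be moved, and this changes the length. Our second main result says that folds account for all large lengths.

\begin{thm}\label{main2}
Let $Q$ be an acyclic quiver with $n$ vertices, and let $m\in\len(Q)$ with $m>C_n$. Then some maximal green sequence of length $m$ contains a fold of period at most $C_n$. In particular, $Q$ has infinitely many maximal green sequences if and only if one of them contains a fold.
\end{thm}

A fold imposes a strong condition on the elementary modules of Kerner and Lukas \cite{KL}. This gives a finiteness criterion, and extends Theorem \ref{known} (a).

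\begin{thm}\label{main3}
Suppose that $Q$ has infinitely many maximal green sequences. Then $\md KQ$ has a perpendicular category $\WW\simeq\md KQ'$, with $Q'$ connected and wild, all of whose elementary modules are exceptional. The quiver $Q'$ has no multiple arrows and has at least six vertices. In particular, an acyclic quiver with at most five vertices has only finitely many maximal green sequences.
\end{thm}

We do not settle Question \ref{que} itself for all $Q$, nor do we estimate $C_n$.

The proof starts from the restriction on multiple arrows found in \cite{BHIT} and from the restriction of maximal green sequences to smaller categories \cite{Mu,CWZ}. In Section \ref{sec windows} we show that the Euler form stays bounded along a suitably minimal part of a long sequence, so that this part meets only finitely many $\tau$-orbits of clusters. In Section \ref{sec levels} we find a fold whenever such a part turns around, by the pumping argument familiar from finite automata. Section \ref{sec ends} contains the main step: acyclicity forces it to turn around.

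\medskip
\textbf{Notation.}
We work over an algebraically closed field $K$. Modules are finite dimensional representations, so that $\dim\Ext^1(S_i,S_j)$ is the number of arrows $i\to j$. We write $[X]$ for the class of $X$ in the Grothendieck group, $\|\cdot\|$ for the sum of the absolute values of the entries of a dimension vector, and $\br{-,-}$ for the Euler form. We often omit the square brackets inside linear and bilinear forms. We put
$$\omega(x,y):=\br{y,x}-\br{x,y}.$$
Thus $\omega(S_i,S_j)>0$ if and only if there is an arrow $i\to j$.

\section{Background}

\subsection{Clusters and $c$-vectors}
Let $H=KQ$. A \emph{cluster} is a basic cluster-tilting object $T=\bigoplus_iT_i$ in the cluster category of $H$ \cite{BMRRT}. Each $T_i$ is an exceptional module or a shifted projective $P[1]$, and $[P[1]]=-[P]$. The indices $i$ are called \emph{positions}, and they are kept under mutation. We denote by $\Fac T$ the torsion class generated by the module summands. The clusters correspond in this way to the functorially finite torsion classes, and the neighbours of $\Fac T$ in the Hasse diagram of all torsion classes are given by the mutations of $T$ \cite{IT,AIR,DIJ}.

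The \emph{$c$-vectors} $c_i$ of $T$ are defined by $\br{T_i,c_j}=-\delta_{ij}$. For $T=H[1]$ they are the classes of the simple modules. We use the following facts \cite{ST,DIRRT}.

\begin{itemize}
\item[(C1)] We have $c_k=\pm[B]$ for an exceptional module $B$. If the sign is negative, then $B\in\Fac T$. If it is positive, then the mutation $T'$ at $k$ satisfies $\Fac T\subset\Fac T'$ and $\Fac T'\cap(\Fac T)^\perp=\add B$. In this case the mutation is called \emph{green}, with \emph{label} $B$.
\item[(C2)] For $i\ne j$, we have $\br{c_i,c_j}=0$ or $\br{c_j,c_i}=0$.
\item[(C3)] A green mutation at $k$ replaces $c_k$ by $-c_k$, and $c_i$ by $c_i+\max\{\omega(c_k,c_i),0\}\,c_k$ for $i\neq k$. The matrix $(\omega(c_i,c_j))$ is the exchange matrix of $T$.
\item[(C4)] The form $\br{T_i,-}$ is nonnegative on $\Fac T$ and nonpositive on $(\Fac T)^\perp$. Hence the class of a module in $\Fac T$ (respectively, $(\Fac T)^\perp$) is a nonpositive (respectively, nonnegative) combination of the $c_i$.
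\end{itemize}

A \emph{green path} is a finite sequence of green mutations. Suppose that it goes from $T$ to $T'$, with labels $B_1,\ldots,B_m$. Then $\Hom(B_a,B_b)=0$ for $a<b$, and every module in $\Fac T'\cap(\Fac T)^\perp$ has a filtration whose factors, starting from the submodule, lie in $\add B_1,\ldots,\add B_m$. The maximal green sequences are the green paths from $H[1]$ to $H$.

The duality $\Hom_K(-,K)$ exchanges torsion and torsion free classes. It reverses green paths and exchanges $\tau$ with $\tau^{-1}$. Thus $\len(Q)=\len(Q^{\rm op})$.

\subsection{Perpendicular categories}
Let $T$ be a cluster and $J$ a set of positions. Put $N=\bigoplus_{i\notin J}T_i$, and let $\WW=\WW(T,J)$ consist of the modules $X$ with $\Hom(N,X[j])=0$ in the derived category for all $j$.

\begin{thm}\cite{GL,J,DIRRT}\label{reduction}
The category $\WW$ is equivalent to $\md KQ'$ for an acyclic quiver $Q'$ with $|J|$ vertices. It is the wide subcategory generated by the exceptional modules of classes $\pm c_i$ $(i\in J)$, and its Euler form is the restriction of that of $H$. Intersecting torsion classes with $\WW$ gives a bijection from the clusters having $N$ as a summand to the clusters of $\WW$. This bijection commutes with mutation at $J$ and preserves $c_i$ for $i\in J$.
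\end{thm}

The next lemma is a form of results in \cite{Mu,CWZ}.

\begin{lemm}\label{restrict}
Suppose that $T$ lies on a maximal green sequence. Then the intersections of its torsion classes with $\WW$ form, after deleting repetitions, a maximal green sequence of $\WW$. Its labels are the original labels which belong to $\WW$.
\end{lemm}

\begin{proof}
Put $\theta=\br{N,-}$. Then $\theta\ge0$ on $\Fac T$ and $\theta\le0$ on $(\Fac T)^\perp$, and a module in either class with $\theta=0$ belongs to $\WW$. Let $X\in\WW$, and let $X'$ be its torsion submodule for $\Fac T$. As $X'$ is a submodule of an object of $\WW$, we have $\theta(X')\le0$. So $\theta(X')=\theta(X/X')=0$. Therefore $\theta$ vanishes on each factor in the filtration of $X$ by labels, and all these factors lie in $\WW$. The assertion follows.
\end{proof}

We call this the \emph{restriction} of the sequence to $\WW$. A quiver with two vertices and a multiple arrow has just one maximal green sequence, which mutates the sink and then the source. Restricting to sets $J$ with two elements therefore recovers the following result.

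\begin{prop}\cite{BHIT}\label{local}
If a maximal green sequence mutates at position $k$, then $\omega(c_k,c_i)\le1$ for all $i$, where the $c$-vectors are taken just before this mutation.
\end{prop}

\begin{exam}
Let $Q$ have arrows $1\to2$, $2\to3$ and $1\to3$, and put $e_i=[S_i]$. Mutating at $1,3,1,2,3$ gives a maximal green sequence whose labels have classes $e_1$, $e_1+e_3$, $e_3$, $e_1+e_2$, $e_2$. After two steps, $c_1=e_3$ and $c_2=e_1+e_2$. Since $\omega(c_2,c_1)=2$, no maximal green sequence continues from there at position $2$.
\end{exam}

\subsection{Coxeter transformations of wild quivers}
Let $H$ be connected and wild, and let $\Phi$ be its Coxeter transformation. It preserves the Euler form, and $\br{x,y}=-\br{y,\Phi x}$. We have $[\tau X]=\Phi[X]$ for a non-projective indecomposable $X$, and $\Phi[P_i]=-[I_i]$.

\begin{thm}\cite{PT,R,Ta}\label{spectral}
There are real numbers $\rho>\rho_1>1$, vectors $y^\pm$ with positive entries, and linear forms $\lambda^\pm$ such that $\Phi^{\pm1}y^\pm=\rho y^\pm$ and
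$$\Phi^{\pm j}z=\rho^j\lambda^\pm(z)\,y^\pm+O(\rho_1^j\|z\|)\qquad(j\ge0).$$
On an indecomposable module, the signs of $(\lambda^+,\lambda^-)$ are $(-,+)$, $(+,+)$ or $(+,-)$, according as it is preprojective, regular or preinjective. The forms $\br{-,y^+}$ and $-\br{y^+,-}$ are positive multiples of $\lambda^-$, and $\br{y^-,-}$ and $-\br{-,y^-}$ are positive multiples of $\lambda^+$.
\end{thm}

Recall that $\tau$ is an autoequivalence of the category of regular modules, preserving short exact sequences. We also need the following results.

\begin{thm}\label{regular facts}
\begin{itemize}
\item[(a)] \cite{Ker} If $X$ and $Y$ are regular, then $\Hom(\tau^jX,Y)=0$ for $j\gg0$.
\item[(b)] \cite{St} If $M$ is a regular exceptional module which is not quasi-simple, then $M^\perp$ has a nonzero direct factor of type $A$.
\end{itemize}
\end{thm}

\section{Windows and the Euler form}\label{sec windows}

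\begin{defi}
A \emph{window} is a path formed by consecutive mutations of a maximal green sequence. If $J$ is the set of positions at which it mutates, then its \emph{rank} is $|J|$. It is \emph{$L$-full} if any $L$ consecutive mutations in it use every position of $J$.
\end{defi}

The category $\WW=\WW(T,J)$ is the same for all clusters $T$ of a window. By Theorem \ref{reduction}, the window gives a green path in $\WW$. Replacing this path by another green path with the same endpoints produces another maximal green sequence of $Q$.

By (C3) and Proposition \ref{local}, each mutation in a window changes the basis $(c_i)_{i\in J}$ by a matrix with entries $0,\pm1$, whose inverse has the same form. Moreover, the labels of a window span the lattice $K_0(\WW)$. Indeed, the first label at position $i$ is the initial vector $c_i$ plus a combination of earlier labels. In particular, we have the following observation.

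\begin{itemize}
\item[($*$)] In an $L$-full window, take a cluster and $L$ consecutive labels within $2L$ steps of it. These labels and the vectors $c_i$ $(i\in J)$ are combinations of each other, with coefficients bounded in terms of $L$ and $|J|$.
\end{itemize}

\begin{prop}\label{bounded}
Given $r$ and $L$, there is a constant $C$ with the following property. In every $L$-full window of rank $r$ and length at least $2L$, every cluster satisfies $|\br{c_i,c_j}|\le C$ for $i,j\in J$.
\end{prop}

\begin{proof}
Let $B_1,\ldots,B_N$ be the labels, and let $a<b\le a+2L$. Take the cluster just before $B_a$, so that $[B_a]=c_k$ for some $k$. If $\br{c_k,c_i}<0$, then (C2) gives $-\br{c_k,c_i}=\omega(c_k,c_i)\le1$. Thus $\br{c_k,c_i}\ge-1$ for all $i$.

By (C4), we have $[B_b]=\sum_{i\in J}x_ic_i$ with $x_i\ge0$, and the $x_i$ are bounded. Since $\Hom(B_a,B_b)=0$, we get
$$-\sum_ix_i\le\br{B_a,B_b}\le0.$$

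Now take a cluster followed by at least $2L$ mutations of the window. By ($*$), we can express $c_i$ in terms of the next $L$ labels and $c_j$ in terms of the $L$ labels after those. This bounds $\br{c_i,c_j}$. Every other cluster of the window is within $2L$ steps of such a cluster, so it satisfies a similar bound.
\end{proof}

\begin{cor}\label{finite list}
For the windows in Proposition \ref{bounded}, there are only finitely many possibilities for the quiver $Q'$ of $\WW$. If $Q'$ is connected and wild, then the associated paths lie in a fixed finite union of $\tau$-orbits of clusters of $\WW$.
\end{cor}

\begin{proof}
Only finitely many exchange matrices occur. Each mutation class contains finitely many acyclic quivers, because any two of them are related by reflections \cite{CK}. This gives the first assertion.

For each exchange matrix which occurs, fix a mutation sequence transforming it into an acyclic one. This sequence sends every cluster with that matrix to a cluster with an acyclic quiver, which is a slice in the transjective component \cite{CK,ASS}. There are finitely many slices up to $\tau$, and $\tau$ commutes with mutation. The second assertion follows.
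\end{proof}

\section{Levels and folds}\label{sec levels}

In this section and the next, we fix a connected wild category $\WW=\md KQ'$ and a finite union $\OO$ of $\tau$-orbits of its clusters. The symbols $\tau,\Phi,\lambda^\pm,y^\pm$ refer to $\WW$. We use $\sigma$ for a sign $\pm1$.

The action of $\tau$ on clusters is free. Choosing a representative of each orbit, we obtain a function $\ell:\OO\to\mathbb Z$ with $\ell(\tau T)=\ell(T)+1$. We call it the \emph{level}.

\begin{lemm}\label{levels}
There are positive integers $\kappa$ and $\ell_0$ with the following properties.
\begin{itemize}
\item[(a)] There are at most $\kappa$ clusters of each level. The levels of two clusters of $\OO$ related by a mutation differ by at most $\kappa$.
\item[(b)] If $\sigma\ell(T)\ge\ell_0$, then $T$ is a non-projective tilting module and $\lambda^\sigma(T_i)>0$ for all $i$. The vectors $\Phi^{-\ell(T)}[T_i]$ and $\Phi^{-\ell(T)}c_i$ belong to a fixed finite set.
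\item[(c)] Suppose that a path in $\OO$ and its translate by $\tau^j$ both satisfy $\sigma\ell\ge\ell_0$ throughout. Then one is green if and only if the other is.
\end{itemize}
\end{lemm}

\begin{proof}
Part (a) holds because there are finitely many orbits. For large $j$, the summands of $\tau^jT$ are regular or preinjective modules, and those of $\tau^{-j}T$ are regular or preprojective modules. In each of these ranges, $\tau$ acts on the classes of the summands by $\Phi$, and hence on the $c$-vectors by $\Phi$. This gives (b). By Theorem \ref{spectral}, $\lambda^\sigma$ does not vanish on any $c$-vector $c$, so the sign of $\Phi^{\sigma j}c$ is eventually constant. This gives (c).
\end{proof}

We next describe the green paths which end at a translate of their starting point.

\begin{lemm}\label{periodic}
Let $\gamma$ be a green path in $\OO$ from $T$ to $\tau^qT$, where $q\ne0$, with $\sigma\ell\ge\ell_0$ throughout.
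\begin{itemize}
\item[(a)] If $q>0$, then $T$ is preinjective for $\sigma=+1$ and preprojective for $\sigma=-1$.
\item[(b)] If $q<0$, then $T$ and the labels of $\gamma$ are regular. Every regular module $X$ has a filtration by modules $\tau^jB$, where $B$ is a label of $\gamma$ and $j\in\mathbb Z$. If $X\in\Fac T$, one can take $j>0$ for all factors.
\end{itemize}
\end{lemm}

\begin{proof}
By Lemma \ref{levels} (c), we can concatenate translates of $\gamma$ in the direction away from level zero. Then (C4) and the invariance of the Euler form give
$$\br{T_i,\Phi^{-jq}[T_i]}\ge0\qquad(j\ge0).$$
Let $j\to\infty$. Theorem \ref{spectral} shows that $\lambda^+(T_i)\lambda^-(T_i)$ is negative if $q>0$, and positive if $q<0$. With Lemma \ref{levels} (b), this proves (a), and shows that $T$ is regular when $q<0$.

Assume that $q<0$. For a regular tilting module $U$, the class $\Fac U$ contains all preinjective modules and no nonzero preprojective module. A regular module $X$ lies in $\Fac U$ if and only if $\Ext^1(U,X)=0$. It follows that the classes $\Fac\tau^{jq}T$ increase with $j\in\mathbb Z$, and that
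$$\Fac\tau^{(j+1)q}T\cap(\Fac\tau^{jq}T)^\perp$$
consists of regular modules and is the $\tau^{jq}$-translate of the same category for $j=0$. Its objects are therefore filtered by the modules $\tau^{jq}B$. By Theorem \ref{regular facts} (a) and Auslander--Reiten duality, a regular $X$ lies in $\Fac\tau^{jq}T$ for $j\gg0$ and in $(\Fac\tau^{jq}T)^\perp$ for $j\ll0$. This gives the filtration. If $X\in\Fac T$, then only $j<0$ occurs, and so $jq>0$.
\end{proof}

\begin{defi}\label{def fold}
Let $\phi=\tau^d$ with $d\neq0$. A \emph{fold} is a green path of the form
$$U\xrightarrow{\ \alpha\ }\phi U\xrightarrow{\ \gamma\ }\phi V\xrightarrow{\ \beta\ }V$$
in a finite union of $\tau$-orbits, such that $\alpha$, $\beta$, $\gamma$ and $\phi^{-1}\gamma$ satisfy $\sigma\ell\ge\ell_0$ throughout, where $\sigma$ is the sign of $d$. Its \emph{period} is the sum of the lengths of $\alpha$ and $\beta$. A maximal green sequence \emph{contains a fold} if one of its windows has a connected wild category $\WW$ and the associated path in $\WW$ contains a fold.
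\end{defi}

\begin{lemm}\label{pump}
If a maximal green sequence of length $m$ contains a fold of period $p$, then $m+jp\in\len(Q)$ for every $j\ge-1$.
\end{lemm}

\begin{proof}
By Lemma \ref{levels} (c), the concatenation
$$\alpha,\ \phi\alpha,\ \ldots,\ \phi^j\alpha,\ \phi^j\gamma,\ \phi^j\beta,\ \ldots,\ \phi\beta,\ \beta$$
is a green path from $U$ to $V$. For $j=-1$ it is just $\phi^{-1}\gamma$. We substitute it for the fold.
\end{proof}

\begin{remk}
By Lemma \ref{periodic}, if $d>0$ then $U$ is preinjective and $V$ is regular. If $d<0$, then $U$ is regular and $V$ is preprojective. In the latter case the torsion classes on $\beta$ and its translates are cofinite in $\WW$, so they are the ones described by bounded $c$-sortable elements in \cite{MT}.
\end{remk}

\begin{prop}\label{peak}
There is an integer $D$ with the following property. Let $T^0,\ldots,T^N$ be a green path in $\OO$, and put $h=\max_s\sigma\ell(T^s)$. If $h\ge\ell_0+D$ and $\sigma\ell\le h-D$ at both endpoints, then the path contains a fold of period at most $\kappa D$.
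\end{prop}

\begin{proof}
Let the maximum be attained at $u$. For $h-D+\kappa\le k<h$, let $s_k$ be the last index before $u$ with $\sigma\ell\le k$, and let $t_k$ be the first such index after $u$. Between $s_k$ and $t_k$, inclusive, we have $k-\kappa<\sigma\ell\le h$.

There are at most $\kappa^4$ possibilities for the pair $(\tau^{-\sigma k}T^{s_k},\tau^{-\sigma k}T^{t_k})$. If $D$ is large, then two values $k<k'$ give the same pair. Cutting the path at $s_k<s_{k'}<t_{k'}<t_k$ gives a fold with $\phi=\tau^{\sigma(k'-k)}$. Its clusters are distinct and lie in at most $D$ levels, so its period is at most $\kappa D$.
\end{proof}

\section{The ends of a window}\label{sec ends}

A long window might fail to contain a fold because its level moves in only one direction. We now show that it cannot end in this way.

\begin{prop}\label{exit}
Given $L$ and $D$, there is an integer $D'$ such that no $L$-full window, in a maximal green sequence of any acyclic quiver, satisfies both of the following conditions.
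\begin{itemize}
\item[(i)] Its associated path $T^0,\ldots,T^N$ lies in $\OO$. For some $\sigma$, the level $b=\ell(T^N)$ satisfies
$$\sigma b\ge\ell_0+D',\qquad\max_s\sigma\ell(T^s)\le\sigma b+D,\qquad\min_s\sigma\ell(T^s)\le\sigma b-D'.$$
\item[(ii)] It is followed by a mutation at a position $j\notin J$, and at its last cluster $\omega(c_j,c_i)\neq0$ for some $i\in J$.
\end{itemize}
\end{prop}

We prepare two lemmas. The first concerns the category obtained by adding the position $j$.

\begin{lemm}\label{middle term}
Let $H^+$ be a connected hereditary algebra with Coxeter transformation $\Phi_+$. Let $M$ be an indecomposable summand of a cluster of $H^+$ with $M^\perp=\WW$. Then $e:=[M]+\Phi_+[M]$ belongs to $K_0(\WW)$, and $\lambda^\pm(e)\neq0$.
\end{lemm}

\begin{proof}
Take the Auslander--Reiten triangle $\tau_+M\to E\to M\to\tau_+M[1]$ in the derived category of $H^+$. Since $M$ is exceptional, applying $\Hom(M,-)$ shows that $E$ lies in the derived category of $\WW$. Its class is $e$. The algebra $H^+$ is wild, because $\WW$ is.

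If $M$ is regular, then it is quasi-simple by Theorem \ref{regular facts} (b), since $\WW$ is connected and wild. So $E$ is indecomposable, and Theorem \ref{spectral} applies.

Otherwise $M$ is transjective. After a derived equivalence of hereditary algebras, we may assume that $M$ is the projective module at a source $v$. Then $E=\operatorname{rad}M$ is a nonzero projective module for the quiver with $v$ deleted, and this quiver is derived equivalent to $Q'$. The eigenforms $\lambda^\pm$ are determined up to scalars by the Euler form. Hence they do not vanish on $E$, by Theorem \ref{spectral} for that quiver.
\end{proof}

Put $\mu_\sigma=-\sigma\lambda^{-\sigma}$. Thus $\mu_+=-\lambda^-$ and $\mu_-=\lambda^+$.

\begin{lemm}\label{cone}
There is $\varepsilon>0$ with the following property. Suppose that there is a green path in $\OO$ from $T$ to $\tau^{\sigma q}T$, with $q>0$ and $\sigma\ell\ge\ell_0$ throughout. Put $k=\ell(T)$. Then
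$$\mu_\sigma(\Phi^{-k}z)\ge\varepsilon\|\Phi^{-k}z\|$$
whenever $z=[X]$ with $X\in\Fac T$, or $z=-[P]$ with $P$ projective.
\end{lemm}

\begin{proof}
It suffices to treat a single orbit. We claim that there is a finite set $Z$, independent of $T$ in the orbit, on which $\mu_\sigma$ is positive, and such that every $\Phi^{-k}z$ is a sum of vectors $\Phi^{-\sigma a}z'$ with $z'\in Z$ and $a\ge0$. This is enough, since
$$\mu_\sigma(\Phi^{-\sigma a}z')=\rho^a\mu_\sigma(z')\quad\text{and}\quad\|\Phi^{-\sigma a}z'\|=O(\rho^a).$$

Let $\sigma=+1$. By Lemma \ref{periodic} (a), $T$ is preinjective. So the indecomposable modules in $\Fac T$ have the form $\tau^aI_v$ with $0\le a\le k+k_0$, where $k_0\geq0$ depends only on the orbit. Also $-[P_v]=\Phi^{-1}[I_v]$. We can take $Z=\{\Phi^{k_0}[I_v]\}_v$.

Let $\sigma=-1$. Fix one path as in the statement, starting at a cluster of the orbit of level $k_*$, say. By Lemma \ref{periodic} (b) and translation by $\tau^{k-k_*}$, a regular module in $\Fac T$ is filtered by modules $\tau^{k-k_*+a}B$, where $a>0$ and $B$ is a label of the fixed path. The other indecomposable modules in $\Fac T$ are preinjective. Since $k\le-1$, we can take for $Z$ the vectors $\Phi^{-k_*}[B]$ and $[I_v]$.
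\end{proof}

\begin{proof}[Proof of Proposition \ref{exit}]
Suppose that such a window exists, with $D'$ large. All constants below depend only on $\OO$, its level function, $L$ and $D$.

Restrict the maximal green sequence to the category $\WW^+$ defined by the positions $J\cup\{j\}$ at the end of the window. By Lemma \ref{restrict} and Theorem \ref{reduction}, we obtain a maximal green sequence of an acyclic quiver, which still contains the window followed by the mutation at $j$. From now on we work in this sequence. By (ii), $\WW^+$ is connected.

Let $M$ be the summand at position $j$ during the window. Then $M^\perp=\WW$, and we have the vector $e$ of Lemma \ref{middle term}. At any cluster containing $M$, put
$$x=c_j+[M],\qquad w=e-x,\qquad f=\omega(c_j,-)|_{K_0(\WW)}.$$
Since $\br{M,c_j}=-1$, both $x$ and $w$ lie in $K_0(\WW)$. For $z\in K_0(\WW)$ we have $\br{M,z}=0=\br{z,\Phi_+[M]}$. Therefore
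\begin{equation}\label{xw}
\br{c_j,z}=\br{x,z},\qquad\br{z,c_j}=-\br{z,w},\qquad f(z)=-\br{x,z}-\br{z,w}.
\end{equation}
We write $x_s,w_s,f_s$ for their values at $T^s$.

Consider a mutation at a position of $J$, with label $B$. By (C3) and Proposition \ref{local}, we have the following rule.
\begin{itemize}
\item[($**$)] The number $f(B)$ is the same before and after the mutation, and $f(B)\ge-1$. If $f(B)=-1$, then $[B]$ is added to $c_j$ and to $x$. Otherwise $c_j$ is unchanged.
\end{itemize}

\smallskip
\emph{Step 1: the last cluster.}
Put $R=\|\Phi^{-b}x_N\|+\|\Phi^{-b}w_N\|$. Then $R\ge1$, since $e\neq0$. We claim that
\begin{equation}\label{leading}
|\lambda^\sigma(\Phi^{-b}e)|\ge\varepsilon_1R
\end{equation}
for a constant $\varepsilon_1>0$.

The next mutation is at $j$. Hence (C2) and Proposition \ref{local} give
$$\br{c_i,c_j}\le1\quad\text{and}\quad\br{c_j,c_i}\ge-1\qquad(i\in J).$$
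Let $B$ be one of the last $L$ labels of the window. By (C4) and ($*$), $[B]$ is a nonpositive combination of the $c_i$ with bounded coefficients. So $\br{B,c_j}$ is bounded below. It is also nonpositive, because $c_j$ is the class of a later label. By ($*$) and \eqref{xw}, the numbers $\br{c_i,w_N}$ are bounded. By Lemma \ref{levels} (b), $\Phi^{-b}w_N$ is therefore bounded.

On the other hand, $x_N=-\sum_{i\in J}a_i[T^N_i]$, where $a_i=\br{c_j,c_i}\ge-1$. The vectors $\Phi^{-b}[T^N_i]$ belong to a finite set, and $\lambda^\sigma$ is positive on them. This proves \eqref{leading} when $R$ is large. When $R$ is bounded, $\Phi^{-b}e$ belongs to a finite set of integer vectors, and \eqref{leading} follows from $\lambda^\sigma(e)\neq0$.

\smallskip
\emph{Step 2: an earlier cluster.}
For each integer $h$ with $\sigma b-D'+\kappa\le h\le\sigma b-D'/2$, take the last cluster of the window with $\sigma\ell\le h$. It is not $T^0$, and it satisfies $\sigma\ell>h-\kappa$. Since $D'$ is large, two distinct clusters obtained in this way lie in the same orbit. Let $T^s$ be the earlier one, and put
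$$k=\ell(T^s),\qquad d=\sigma(b-k)\ge D'/2.$$
Then $s\ge1$, and Lemma \ref{cone} applies to $T^s$. Moreover, $0\le\sigma(\ell(T^t)-k)\le d+D$ for $s\le t\le N$.

By ($**$), $x_N-x_s$ is a sum of distinct labels occurring after $T^s$. At most $\kappa$ of these start at any given level $l$, and their images under $\Phi^{-l}$ belong to a finite set. Apply Theorem \ref{spectral} to these labels, to $\Phi^{-b}x_N$ and to $\Phi^{-b}w_N$. Summing the errors as a geometric series, we obtain real numbers $\xi,\eta$ with
$$\Phi^{-k}x_s=\xi y^\sigma+O(R\rho_1^d),\qquad\Phi^{-k}w_s=\eta y^\sigma+O(R\rho_1^d).$$
Since $x_s+w_s=e$, the estimate \eqref{leading} gives $|\xi+\eta|\ge\varepsilon_1R\rho^d/2$ for large $d$.

Take any $c$-vector $c_i$ of $T^s$ with $i\in J$. By (C2) and \eqref{xw}, one of $\br{x_s,c_i}$ and $\br{c_i,w_s}$ is zero. The vector $\Phi^{-k}c_i$ belongs to a finite set, and its pairings with $y^\sigma$ on both sides are nonzero. Hence one of $\xi,\eta$ is $O(R\rho_1^d)$. Substituting in \eqref{xw}, we find a real number $\zeta$ such that
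\begin{equation}\label{asymptotic}
f_s(z)=\zeta\,\mu_\sigma(\Phi^{-k}z)+O\bigl(R\rho_1^d\,\|\Phi^{-k}z\|\bigr),\qquad|\zeta|\ge\varepsilon_2R\rho^d,
\end{equation}
for all $z\in K_0(\WW)$ and a constant $\varepsilon_2>0$.

Now take $D'$ large enough, and combine \eqref{asymptotic} with Lemma \ref{cone}. For every nonzero $z$ covered by that lemma, $f_s(z)$ has the sign of $\zeta$ and absolute value at least $2$. The label leading to $T^s$ belongs to $\Fac T^s$, so ($**$) forces $\zeta>0$. We conclude that
\begin{equation}\label{signs}
f_s(X)\ge2\quad(0\ne X\in\Fac T^s),\qquad f_s(P)\le-2\quad(0\neq P\text{ projective in }\WW).
\end{equation}

\smallskip
\emph{Step 3: the first cluster containing $M$.}
Follow the maximal green sequence of $\WW^+$ backwards from $T^s$ for as long as position $j$ is not mutated. This may take us outside the window. All labels which we meet lie in the torsion class $\Fac T^s$ of $\WW$. By \eqref{signs} and ($**$), the form $f$ remains equal to $f_s$. We stop at a cluster whose torsion class meets $\WW$ in a subclass $\mathcal U$ of $\Fac T^s$.

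Suppose that this cluster is reached by a mutation at $j$. Applying Proposition \ref{local} to that mutation gives $f_s(c_i)\ge-1$ for all $i\in J$. If $\mathcal U\ne0$, then by (C4) and (C1) some $c_i$ equals $-[X]$ with $0\neq X\in\mathcal U$. If $\mathcal U=0$, then some $c_i$ is the class of a simple projective module of $\WW$. Both possibilities contradict \eqref{signs}.

So this cluster is the initial cluster of $\WW^+$. Its $c$-vectors are the simple classes, and $f_s$ records the arrows between $j$ and $Q'$ in the quiver of $\WW^+$. Since $T^s$ is tilting, $\Fac T^s$ contains the simple injective modules of $\WW$. By \eqref{signs}, there is an arrow from $j$ to every source of $Q'$, and an arrow from every sink of $Q'$ to $j$. Together with a path from a source to a sink of $Q'$, these give an oriented cycle. This contradicts the acyclicity of the quiver of $\WW^+$.
\end{proof}

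\section{Lengths of maximal green sequences}

We now combine the preceding results.

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
We construct integers $N_1\le N_2\le\cdots$ such that the following statement holds for every acyclic quiver.

\begin{quote}
If a maximal green sequence of length $m$ has a window of rank at most $r$ and length greater than $N_r$, then some maximal green sequence of length $m$ contains a fold of period at most $N_r$.
\end{quote}

A whole sequence is a window of rank at most $n$. So, by Lemma \ref{pump}, both theorems follow with $C_n=N_n$.

We can take $N_1=1$, because a position is never mutated twice in succession. Let $r>1$. By induction, we may assume that in every maximal green sequence of length $m$, all windows of rank less than $r$ have length at most $N_{r-1}$. Among all maximal green sequences of length $m$, choose a window of rank $r$ whose length $N$ is maximal. It is $L$-full for $L=N_{r-1}+1$. We must find a fold of bounded period if $N$ exceeds a bound depending only on $r$.

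If its category $\WW$ is disconnected, then $J=J_1\sqcup J_2$, where both parts are nonempty and mutations in $J_1$ commute with mutations in $J_2$. Reordering the window gives two windows of smaller rank, so $N\le2N_{r-1}$. We may therefore assume that $\WW$ is connected. By Corollary \ref{finite list}, its quiver belongs to a finite list depending only on $r$. If this quiver is Dynkin or Euclidean, then Lemma \ref{restrict} and Theorem \ref{known} (a) bound $N$.

Thus we may assume that $\WW$ is wild and that the associated path $T^0,\ldots,T^N$ lies in a fixed set $\OO$. Choose $\kappa,\ell_0,D,D'$ to work for all the finitely many pairs $(\WW,\OO)$ and for their duals, where the dual level function is $-\ell$. There are at most $\kappa$ clusters of each level. So, if $N$ is large, the largest and smallest levels on the path differ by at least $2(\ell_0+D+D')$. Choose $\sigma$ such that
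$$h:=\max_s\sigma\ell(T^s)\ge\ell_0+D+D'.$$
If $\sigma\ell\le h-D$ at both endpoints, then Proposition \ref{peak} gives a fold of period at most $\kappa D$, as required.

Otherwise, by duality, we may assume that $\sigma\ell(T^N)>h-D$. Then condition (i) of Proposition \ref{exit} holds. The window is not at the end of the sequence, since $T^N$ is not projective. By maximality of $N$, the next mutation is at a position $j\notin J$. If $\omega(c_j,c_i)=0$ for all $i\in J$, this mutation commutes with every mutation of the window, and we move it to just before the window. This changes neither $m$ nor the associated path in $\WW$, and it decreases the number of mutations after the window. Repeating this, we arrive at a sequence in which condition (ii) also holds. This contradicts Proposition \ref{exit}, and completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
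Put $C=C_n$ and $P=C!$. Part (a) and the bound on the gaps follow at once from Theorem \ref{main1}. That theorem also shows that the set of lengths greater than $C$ is closed under adding $P$. This proves (b).

By repeatedly subtracting periods, $\len(Q)$ is infinite if and only if it contains an integer $m$ with $C<m\le2C$. Its minimum is $n$, since every position is mutated and the simple modules can be taken as labels in an admissible order. If $\len(Q)$ is infinite, then it is an interval if and only if it contains all integers from $n$ to $C+P$. Thus both properties depend only on the lengths up to $2C+P$.

Fix a sequence of at most $2C+P$ positions. At each step $k$, fix also the set of positions $i$ for which $\omega(c_k,c_i)=1$. By (C3) and Proposition \ref{local}, these data determine all the $c$-vectors of any maximal green sequence realizing them. In particular, they determine whether each mutation is green and whether the final $c$-vectors are all negative. The data are realized by $Q$ precisely when the prescribed conditions $\omega(c_k,c_i)=1$ or $\omega(c_k,c_i)\le0$ hold, and these are linear in the numbers of arrows. There are finitely many choices of data, which proves (c).
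\end{proof}

Finally, recall from \cite{KL} that a nonzero regular module is \emph{elementary} if it is not the middle term of a short exact sequence of nonzero regular modules.

\begin{lemm}\label{elementary}
Let $Q'$ be connected and wild. If $Q'$ has a multiple arrow, or has at most five vertices, then it has an elementary module which is not exceptional.
\end{lemm}

\begin{proof}
Suppose that $u$ and $v$ are joined by a multiple arrow. Reflection functors preserve regular modules and their exact sequences, so we may assume that $u$ is a source. Let $X$ be indecomposable with $[X]=[S_u]+[S_v]$. Then $\br{X,X}\le0$, so $X$ is regular and not exceptional. Its only nonzero proper quotient is the injective module $S_u$. Hence $X$ is elementary.

Now suppose that there are no multiple arrows and at most five vertices. The underlying graph is not a tree, since such a tree is Dynkin or Euclidean. Let $X$ be the representation with $K$ at each vertex and the identity on each arrow. It is indecomposable and satisfies $\br{X,X}\le0$, so it is regular and not exceptional. In a short exact sequence with middle term $X$, one of the end terms has dimension at most two. A submodule of $X$ of dimension at most two is projective, and a quotient of dimension at most two is injective. Hence $X$ is elementary.
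\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Theorem \ref{main2}, some maximal green sequence contains a fold, in a category $\WW\simeq\md KQ'$. One of its paths $\alpha$ and $\beta$ satisfies the hypothesis of Lemma \ref{periodic} (b). So every regular module of $\WW$ has a filtration by regular exceptional modules. For an elementary module, this filtration has just one factor. Thus every elementary module of $\WW$ is exceptional, and Lemma \ref{elementary} gives the remaining assertions.
\end{proof}

\end{document}
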